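\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bN}{\bm{N}}
\newcommand{\lam}{\bm{\lambda}}
\newcommand{\Lam}{\bm{\Lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
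\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{Near-Optimal Bid-Price Control for Revenue Management\\ under an Arbitrary Unknown Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a revenue management problem in which $T$ orders, drawn i.i.d.\ from an unknown distribution, must be accepted or rejected on arrival under $m$ resource constraints. Chen, Li and Ye proved that re-solving the sampled linear program (LP) has bounded regret if the distribution has finite support and the LP is nondegenerate. We drop both conditions and assume only that orders are bounded and pay a bounded reward per unit of each resource they request. Our algorithm takes as its bid price the centroid of the expected hindsight dual prices that are consistent with the data. Measuring regret against the hindsight LP, in the worst case over capacities, we prove three results. (i) The regret is controlled by an explicit modulus of the distribution. This gives bounded regret for every finite support, and the optimal rates for several continuous classes that allow degeneracy. (ii) For every distribution $P_0$, the algorithm is minimax optimal up to polylogarithmic factors over the distributions whose density with respect to $P_0$ lies in $[1/2,2]$, although it does not know $P_0$. (iii) With one resource, it matches the best policy that knows the distribution, up to polylogarithmic factors. With two resources no algorithm can do so, and the gap can be polynomial in $T$.
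\end{abstract}

\section{Introduction}

A seller holds $m$ types of resource, with capacity vector $\bB\ge\bm0$, and meets one customer order in each of $T$ periods. Order $t$ offers a reward $r_t$ for a bundle $\ba_t\in\R^m$, and it must be accepted or rejected before the next order is seen. The orders are i.i.d.\ from a distribution $P$ that the seller does not know. With all the orders in hand, the seller would solve
\begin{align}
\mathrm{OPT}_{\mathrm{Hind}}:=\max\ \ &\sum_{t=1}^T r_tx_t \label{eq:LP}\\
\text{s.t.}\ \ &\sum_{t=1}^T\ba_tx_t\le\bB,\qquad 0\le x_t\le1,\quad t=1,\dots,T.\nonumber
\end{align}
The regret of an online policy is its expected shortfall from this value.

The main theorem of \citet{CLY} shows that the LP-based adaptive algorithm has regret bounded in $T$ when $P$ has a known finite support and the underlying LP is nondegenerate. The theory has since been extended one class of distributions at a time, usually with a new algorithm for each class. Here we give one algorithm for all distributions and show that it is nearly optimal around each of them.

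We make three contributions.
\begin{itemize}
\item We bound the regret by an explicit modulus of $P$ (Theorem~\ref{thm:explicit}). For any finite support, degenerate or not, the bound is independent of $T$ and $\bB$. For continuous rewards and finitely many consumption directions, it is $O(\log^2T)$ or
$O(\Psi_\beta(T))$, where
\[
\Psi_\beta(T):=T^{\frac{\beta}{2+2\beta}}(\log T)^{\frac{2+\beta}{2+2\beta}}
\]
and $\beta>0$ measures how thin the distribution can be. Both rates are optimal for these classes. To our knowledge, neither had been attained under degeneracy with an unknown distribution. For random order sizes, the second also improves the best bound under a known distribution.

\item Our main result (Theorem~\ref{thm:main}) covers every distribution. Fix any $P_0$, and let $\cM_T(P_0)$ be the minimax regret of a seller who is told that $\frac12\le dP/dP_0\le2$. Our algorithm is told nothing about $P_0$, and for every such $P$ and every capacity its regret is
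\[
O\big(m^2\log^3T\cdot(\cM_T(P_0)+m^2\log T)\big),
\]
with an absolute constant.

\item It is natural to hope for more, namely to compete with a seller who knows $P$ exactly. We prove that this is possible with one resource and impossible with two (Theorem~\ref{thm:learning}).
\end{itemize}

\subsection{Literature Review}

Table~\ref{tab} places our bounds among the closest earlier ones.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l|c|c|l}
\toprule
& $P$ & Regret bound & Key assumption(s)\\
\midrule
\citet{CLY} & unknown & $O(1)$ & finite support, nondegeneracy\\
\citet{XMX,LWZ} & unknown & $O(1)$ & finite support\\
\citet{Bray} & unknown & $O(\log T)$ & densities, nondegeneracy\\
\citet{FJW} & unknown & $O(\log^3T)$ & finitely many bundles, densities\\
\citet{JMZ} & known & $O(\log^2T)$ & finitely many bundles, densities\\
\citet{Zb} & known & $O(\log^2T)$, $O(\Psi_\beta\log T)$ & finitely many directions, regularity\\
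Corollary~\ref{cor:rates}(a) & unknown & $O(1)$ & finite support\\
Corollary~\ref{cor:rates}(b) & unknown & $O(\log^2T)$, $O(\Psi_\beta)$ & finitely many directions, mass bound\\
Theorem~\ref{thm:main} & unknown & minimax up to polylog & only Assumption~\ref{ass}\\
\bottomrule
\end{tabular}
\caption{Regret against the hindsight benchmark. The $O(\cdot)$ bounds hide constants that depend on $P$.}
\label{tab}
\end{table}

\paragraph{Known distribution.}
For finite supports, \citet{JK} obtain bounded regret under nondegeneracy, and \citet{AG}, \citet{BW} and \citet{VB} obtain it without. For the multisecretary problem, \citet{BKK} identify a spectrum of rates governed by the exponent $\beta$, and \citet{Za} proves that $\log^2T$ and $\Psi_\beta(T)$ are tight when the support has a gap. Degenerate multi-resource problems with continuous rewards are treated by \citet{JMZ}, \citet{CW} and \citet{Zb}, each under structural conditions on $P$.

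\paragraph{Unknown distribution.}
\citet{XMX}, \citet{LWZ} and \citet{LZ} remove nondegeneracy from the bounded-regret result of \citet{CLY}, keeping the finite support. For continuous distributions, \citet{LY} and \citet{Bray} prove logarithmic bounds under nondegeneracy. \citet{FJW} allow degeneracy, and also nonstationarity, with finitely many bundles, bounded densities and one historical sample per period. Without structural conditions, the available guarantee is $O(\sqrt T)$ \citep{BLM}.

\paragraph{Other related works.}
Several of our tools come from earlier work. The regret decomposition is a smoothed form of the compensated coupling of \citet{VB}. Averaging hindsight dual prices goes back to \citet{TvR}, and the same principle underlies the simulation policies of \citet{BKK} and \citet{Zb}. Hoffman-type estimates like \eqref{eq:B} below appear in \citet{Zb}. Describing the difficulty of a problem by a modulus follows \citet{DL}, and the entropy argument in Lemma~\ref{lem:static} is in the manner of \citet{Csiszar}. The new ingredients are the centroid price and the comparison with a minimax policy in Section~\ref{sec:opt}.

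\section{Model, Assumption, and Algorithm}

We write $\xi=(r,\ba)$ for an order and $\xi_{1:s}$ for a list of $s$ orders. Positive and negative parts are denoted by $x^+$ and $x^-$, coordinatewise for vectors. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\begin{assumption}[Distribution]\label{ass}
We assume
\begin{itemize}
\item[(a)] Stochastic: the orders are i.i.d.\ from an unknown distribution $P$.
\item[(b)] Boundedness: the orders lie in
$\Xi:=\{(r,\ba)\in[0,1]^{1+m}: r\le a_i\text{ whenever }a_i>0\}$.
\end{itemize}
\end{assumption}

Part (b) fixes the unit of money. If $r\le\bar\lambda a_i$ whenever $a_i>0$, for a known $\bar\lambda\ge1$, we divide the rewards by $\bar\lambda$, and the regret bounds are multiplied by $\bar\lambda$. This covers every known finite support, and every model whose nonzero requests are bounded below. All distributions in this paper are on $\Xi$. The capacity $\bB\ge\bm0$ is arbitrary, and $T\ge3$.

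\subsection{Performance Measure}

A policy $\pi$, possibly randomized, chooses each $x_t\in\{0,1\}$ from the orders seen so far and must satisfy $\sum_t\ba_tx_t\le\bB$. Its regret is
\[
\Reg_T^\pi(P,\bB):=\E\Big[\mathrm{OPT}_{\mathrm{Hind}}-\sum_{t=1}^Tr_tx_t\Big].
\]
\citet{CLY} use the fluid LP as their benchmark. This adds to the regret of every policy the same term, the gap between the fluid and expected hindsight values. That gap is $O(m\sqrt T)$ in general, and it is bounded under their assumptions.

For a distribution $P_0$, let $\cN(P_0):=\{P:\frac12\le dP/dP_0\le2\}$. We compare our regret with two quantities:
\[
\cM_T(P_0):=\sup_{\bB\ge\bm0}\ \inf_\pi\sup_{P\in\cN(P_0)}\Reg_T^\pi(P,\bB),
\qquad
\cR_T(P):=\max_{T'\le T}\ \sup_{\bB\ge\bm0}\ \inf_\pi\Reg_{T'}^\pi(P,\bB).
\]
The policies in $\cM_T(P_0)$ know the support of $P$, and they know the probability of every event up to a factor of two. The policies in $\cR_T(P)$ know $P$.

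\subsection{Centroid Bid-Price Algorithm}

Let $\cD:=[0,1]^m$ and $U(\xi,\lam):=r-\ba^\top\lam$. For any $\bB\in\R^m$, put
\begin{equation}\label{eq:V}
V(\bB;\xi_{1:s}):=\min_{\lam\in\cD}\Big\{\bB^\top\lam+\sum_{t=1}^sU(\xi_t,\lam)^+\Big\},
\end{equation}
and let $\Lam(\bB;\xi_{1:s})$ be the minimizer of smallest Euclidean norm. For $\bB\ge\bm0$ and $s=T$, this is the value of \eqref{eq:LP}. Indeed, by Assumption~\ref{ass}(b), lowering a price above one to one never raises the dual objective. In general, $V$ is the value of the LP in which each unit of shortage costs one. Thus $V$ is concave and $1$-Lipschitz in $\bB$ for the $\ell_1$ norm, and $V(\bB)=V(\bB^+)-\|\bB^-\|_1$.

Let $\bzeta\in\R^m$ have independent coordinates with density $e^{-|u|/m}/(2m)$. For a distribution $Q$, define the random \emph{hindsight price}
\[
\Lam_s^Q(\bB):=\Lam(\bB+\bzeta;\xi_{1:s}),\qquad \xi_1,\dots,\xi_s\text{ i.i.d.\ from }Q\text{ and independent of }\bzeta .
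\]
Its fluid counterpart is defined through $f_Q(\lam):=\E_Q[U(\xi,\lam)^+]$:
\[
S_Q(\bb):=\mathop{\rm arg\,min}_{\lam\in\cD}\{\bb^\top\lam+f_Q(\lam)\},\qquad
S_Q(\bb,\epsilon):=\bigcup_{\|\bb'-\bb\|_\infty\le\epsilon}S_Q(\bb').
\]

We next say which distributions are consistent with the data. Let $\mathcal A$ be the class of sets $(H\cap H_1)\cup(H^c\cap H_2)$, where $H,H_1,H_2$ are open or closed affine halfspaces of $\R^{1+m}$, possibly empty or the whole space. Put
\[
\rho(Q,Q'):=\sup_{A\in\mathcal A}\big|\sqrt{Q(A)}-\sqrt{Q'(A)}\big|,\qquad
\epsilon_n:=\sqrt{52\,m\log(2n+1)/n}.
\]
The sequence $\epsilon_n$ is decreasing. If $R$ is the empirical distribution of at least $n$ samples from any $Q$, then (see Appendix~\ref{app:A})
\begin{equation}\label{eq:vc}
\prob\big(\rho(R,Q)>\epsilon_n\big)\le n^{-2}.
\end{equation}

\begin{algorithm}[ht]
\caption{Centroid Bid-Price Algorithm}\label{alg}
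\begin{algorithmic}[1]
\State Input: $\bB$, $T$. Initialize $\bB_1=\bB$
\For{$t=1,\dots,T$}
\State Let $s=T-t$, $n=\min\{t-1,s\}$, and let $\hat P$ be the empirical distribution of $\xi_{1:t-1}$
\State If $n=0$, set $\bmu_t=\bm0$. Otherwise let $\bmu_t$ be the centroid of
\[
K_t=\overline{\mathrm{conv}}\big\{\E[\Lam_s^Q(\bB_t)]:\ \rho(Q,\hat P)\le\epsilon_n\big\}
\]
\State Observe $\xi_t$. Set $\tilde x_t=\I\{r_t>\ba_t^\top\bmu_t\}$ and $\bB_{t+1}=\bB_t-\ba_t\tilde x_t$
\State Set $x_t=\tilde x_t$ if $B_{i,t+1}\ge0$ for every $i$ with $a_{i,t}>0$. Otherwise set $x_t=0$
\EndFor
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg}, the expectation defining $K_t$ is taken with $\bB_t$ fixed, and the centroid is taken within the affine hull.\footnote{The supremum in $\rho$ may be restricted to halfspaces with rational coefficients. Hence the support function of $K_t$, and with it $\bmu_t$, is a universally measurable function of the history.} The vector $\bB_t$ is a virtual capacity that may become negative. The actual decisions $x_t$ are always feasible.

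We also consider an \emph{LP version}, which replaces $K_t$ by $\mathrm{conv}\,S_{\hat P}(\bB_t/s,5\epsilon_n)$. This is the convex hull of the dual solutions of the sampled LP as its right-hand side varies over a small box. For fixed $m$, it can be computed in polynomial time by testing the vertices of the arrangement of the hyperplanes $\{U(\xi_j,\cdot)=0\}$ in $\cD$.

\section{Regret Analysis: Explicit Rates}\label{sec:explicit}

\subsection{Regret Decomposition}

A \emph{rule} is a measurable map $\chi:\Xi\to[0,1]$, and $\bc_P(\chi):=\E_P[\ba\chi(\xi)]$ is its consumption. The bid-price rule with price $\bmu$ is $\chi_{\bmu}(\xi):=\I\{r>\ba^\top\bmu\}$. Judged at a price $\lam\in\cD$, a decision $x$ on an order $\xi$ loses
\[
\ell(x,\xi,\lam):=(1-x)\,U(\xi,\lam)^++x\,U(\xi,\lam)^-\in[0,m].
\]
The expected loss of a rule is
\begin{equation}\label{eq:g}
g_P(\chi,\lam):=\E_P[\ell(\chi(\xi),\xi,\lam)]=f_P(\lam)-\E_P[r\chi(\xi)]+\lam^\top\bc_P(\chi).
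\end{equation}
It is nonnegative, convex in $\lam$ and affine in $\chi$. Moreover, the losses of two rules differ by an \emph{affine} function of $\lam$.

The first step charges each period its loss at the hindsight price. The proofs for this section are in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:dec}
Let $\cL_s(\bmu,\bB):=\E[g_P(\chi_{\bmu},\Lam_s^P(\bB))]$. If Algorithm~\ref{alg} is run with any prices $\bmu_t\in\cD$ determined by $\xi_{1:t-1}$, then
\[
\Reg_T^\pi(P,\bB)\le m^2+m+e\sum_{t=1}^T\E\big[\cL_{T-t}(\bmu_t,\bB_t)\big].
\]
\end{proposition}

\subsection{The Centroid Price}

The seller knows neither the loss $g_P$ nor the law of the hindsight price. The next lemma shows that the centroid competes with every rule, for every $P$ at once.

\begin{lemma}\label{lem:centroid}
Let $\mathcal V$ be a nonempty family of random vectors in $\cD$, and let $\bmu$ be the centroid of the closed convex hull of their means. For every distribution $P$ and every rule $\chi$,
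\[
\sup_{\Lam\in\mathcal V}\E[g_P(\chi_{\bmu},\Lam)]\le(m+1)\sup_{\Lam\in\mathcal V}\E[g_P(\chi,\Lam)].
\]
\end{lemma}

The online problem thus reduces to a static one. For $1\le n\le s$, define
\[
\Gamma_{n,s}(P):=\sup_{\bB\in\R^m}\ \inf_\chi\ \sup_{Q:\,\rho(Q,P)\le2\epsilon_n}\E\big[g_P(\chi,\Lam_s^Q(\bB))\big].
\]
The rule $\chi$ here may depend on $P$, and the algorithm never has to find it.

\begin{corollary}\label{cor:static}
With $n_t=\min\{t-1,T-t\}$, Algorithm~\ref{alg} satisfies
\[
\Reg_T^\pi(P,\bB)\le Cm^2+Cm\sum_{t=2}^{T-1}\Gamma_{n_t,T-t}(P).
\]
\end{corollary}

\subsection{Final Regret Bound}

Two prices are costly to reconcile only on the orders about which they disagree. Writing $U=U(\xi,\lam)$ and $U'=U(\xi,\lam')$, define
\begin{align*}
J_P(\lam,\lam')&:=\E_P\big[\min\{|U|,|U'|\}\,\I\{UU'<0\}\big],\\
\omega_P(\epsilon)&:=\sup\big\{J_P(\lam,\lam'):\ \lam\in S_P(\bb),\ \lam'\in S_P(\bb'),\ \|\bb-\bb'\|_\infty\le\epsilon\big\}.
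\end{align*}
Degeneracy alone does not make this modulus large. Two optimal prices for the same $\bb$ have $J_P=0$, however far apart they are.

\begin{lemma}\label{lem:stab}
(a) If $\rho(Q,Q')\le\delta$, then $S_Q(\bb)\subseteq S_{Q'}(\bb,2\delta)$.

(b) For every $\bb$ and $\epsilon$, some rule $\chi$ has $g_P(\chi,\lam)\le(m+1)\,\omega_P(2\epsilon)$ for all $\lam\in S_P(\bb,\epsilon)$.
\end{lemma}

\begin{theorem}\label{thm:explicit}
Under Assumption~\ref{ass}, Algorithm~\ref{alg} and its LP version both satisfy, for every $\bB\ge\bm0$,
\[
\Reg_T^\pi(P,\bB)\le Cm^2\sum_{n=1}^T\omega_P(14\epsilon_n)+Cm^4 .
\]
\end{theorem}

To obtain rates, suppose that $\ba=w\bd_j$, with a random size $w>0$ and a random index $j$ from a finite list of directions $\bd_j$. Let $\nu_j(I):=\E[w\,\I\{\text{the index is }j,\ r/w\in I\}]$. The constant $\kappa\ge1$ below depends only on the directions; it is defined in the proof.

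\begin{corollary}\label{cor:rates}
Both versions of the algorithm have the following guarantees, uniformly in $\bB$.
\begin{itemize}
\item[(a)] Suppose that $P$ has finite support, with smallest mass $\underline p$, and take $w=1$. The regret is at most $Cm^4(\kappa/\underline p)\log(2m\kappa/\underline p)$.
\item[(b)] Suppose that the support of each $\nu_j$ is a finite union of closed intervals, possibly points. Suppose also that, for some $\alpha>0$ and $\beta\ge0$, every open interval $I$ in that support has $\nu_j(I)\ge\alpha|I|^{1+\beta}$. The regret is $O(\log^2T)$ if $\beta=0$, and $O(\Psi_\beta(T))$ if $\beta>0$.
\end{itemize}
\end{corollary}

Against the fluid benchmark, part (a) gives bounded regret under the assumptions of \citet{CLY}, and $O(\sqrt T)$ regret without nondegeneracy. The factor $1/\underline p$ is necessary \citep{AG}. Both rates in part (b) are attained by lower bounds with $m=1$ and $P$ known \citep{Za}. The condition in (b) is implied by Assumption~1(a) of \citet{Zb}, whose further regularity conditions are not needed here.

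\section{Regret Analysis: Optimality for Every Distribution}\label{sec:opt}

We now bound $\Gamma_{n,s}(P)$ by the minimax regret itself, whatever its rate may be. The proofs are in Appendix~\ref{app:B}.

\subsection{From a Policy to a Static Rule}

Over its first $k$ periods, a policy cannot tell $P_0$ from a small tilt of $P_0$. If the policy has low regret on all such tilts, then a majority vote over its early decisions is a good rule for all of them.

\begin{lemma}\label{lem:static}
Let $T\ge\max\{m,3\}$ and $P_0\in\cN\subseteq\cN(P_0)$. Suppose that for every capacity some policy has regret at most $M$ under all $Q\in\cN$. Let $k\ge1$ be an integer with $\lfloor T/k\rfloor\ge64\log T$. Then there are rules $\chi^{\bB}$, $\bB\in\R^m$, such that $\bc_Q(\chi^{\bB})$ is continuous in $\bB$ for every $Q$, and
\[
\E_Q\big[g_{P_0}(\chi^{\bB},\Lam(\bB;\xi_{1:T}))\big]\le\frac{100(M+m^2\log T)}{k}
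\]
for every $Q\in\cN$ with $\KL(Q\|P_0)\le1/(32k)$.
\end{lemma}

\subsection{Comparing Dual Programs}

The distributions in $\Gamma_{n,s}(P)$ are close to $P$ only in $\rho$. They may be singular with respect to $P_0$, so Lemma~\ref{lem:static} does not apply to them. The next lemma shows that, up to constants, they affect the loss only through one vector $\bz\in\R^m$.

Fix a rule $\chi$, and put
\[
G(\lam):=g_{P_0}(\chi,\lam),\quad F(\bz,\tau):=\max_{\lam\in\cD}\{\bz^\top\lam-\tau G(\lam)\},\quad D(\bz):=F(\bz,3)-F(\bz,72).
\]
We have $0\le D\le69m$. Since $F(\cdot,\tau)$ has its subgradients in $\cD$, the function $D$ is $1$-Lipschitz for the $\ell_1$ norm.

\begin{lemma}\label{lem:sandwich}
Let $\gamma>0$ and $\min_{\cD}G\le\gamma$. There is a price $\bmu\in\cD$ for which $\bpsi(\xi):=\ba\chi_{\bmu}(\xi)$ has the following property. Suppose that $P_*\in\cN(P_0)$, that $66m^2\rho(R,P_*)^2\le\gamma$, and that $\lam\in S_R(\bb_*)$. Then
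\[
G(\lam)\le\tfrac13D(24\bz)+16\gamma\qquad\text{and}\qquad D(\bz)\le72\,G(\lam)+2\gamma,
\]
where $\bz:=\bc_{P_*}(\chi)-\bb_*+\E_R\bpsi-\E_{P_*}\bpsi$.
\end{lemma}

The two inequalities evaluate $D$ at different scales. We absorb the factor $24$ by running the minimax policy at a different capacity, found with Brouwer's theorem. We then reproduce the fluctuations of $\bz$ by a random tilt of $P_0$. This gives the key estimate.

\begin{proposition}\label{prop:key}
There is an absolute constant $C_1$ such that, if $P\in\cN(P_0)$ and $C_1m\log^2T\le n\le s\le T$, then
\[
\Gamma_{n,s}(P)\le\frac{Cm\log^2T}{n}\big(\cM_T(P_0)+m^2\log T\big).
\]
\end{proposition}

\subsection{Final Regret Bound}

\begin{theorem}\label{thm:main}
For every distribution $P_0$ on $\Xi$ and every $T\ge3$, Algorithm~\ref{alg} satisfies
\[
\cM_T(P_0)\ \le\ \sup_{\bB\ge\bm0}\ \sup_{P\in\cN(P_0)}\Reg_T^\pi(P,\bB)\ \le\ Cm^2\log^3T\,\big(\cM_T(P_0)+m^2\log T\big).
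\]
\end{theorem}

The algorithm does not depend on $P_0$. The constant involves no support size, smallest probability, density bound or distance to degeneracy, and $P_0$ may vary with $T$. The theorem also holds when regret is measured against the fluid benchmark throughout. This is because the fluid minimax regret dominates both $\cM_T(P_0)$ and the gap between the two benchmarks.

\section{The Cost of Learning and Discussions}\label{sec:learn}

\citet{CLY} observe that, in their setting, learning the distribution does not change how the regret depends on $T$. The strongest form of this principle would replace $\cM_T(P_0)$ in Theorem~\ref{thm:main} by $\cR_T(P)$. The next theorem, proved in Appendix~\ref{app:C}, shows that this holds for one resource and fails for two.

\begin{theorem}\label{thm:learning}
(a) If $m=1$, then for all $P$ and $B\ge0$, Algorithm~\ref{alg} has
\[
\Reg_T^\pi(P,B)\le C\log^4T\,\big(\cR_T(P)+\log T\big).
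\]
(b) If $m=2$, then for every large $T$ there is a distribution $P_0$ on five order types such that
\[
\cM_T(P_0)\ge c\,T^{1/4}\qquad\text{and}\qquad\sup_{P\in\cN(P_0)}\cR_T(P)\le C\,T^{1/8}\log^{3/2}T .
\]
\end{theorem}

In part (b), one dual price is optimal only on a thin set of capacities. Future demand seldom lands in that set by chance, so a seller who knows $P$ can nearly ignore it. A learner cannot rule out that $P$ points directly at it.

We close with what remains open.
\begin{itemize}
\item Logarithmic factors: we do not know the smallest factor that can replace $\log^3T$ in Theorem~\ref{thm:main}.
\item Capacities: the benchmarks $\cM_T$ and $\cR_T$ take the worst capacity, and we prove no comparison at one fixed capacity. Likewise, $\kappa/\underline p$ is a global constant, and it is not comparable with the local stability radius of \citet{CLY}.
\item Computation: we make no efficiency claim for the set $K_t$ in Algorithm~\ref{alg}. For the LP version we prove only Theorem~\ref{thm:explicit} and Corollary~\ref{cor:rates}.
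\item Model: we do not treat unbounded reward-to-consumption ratios, or orders with several fulfillment options.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem[Arlotto and Gurvich(2019)]{AG} A. Arlotto and I. Gurvich. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems} 9, 2019.
\bibitem[Balseiro et al.(2023)]{BLM} S. Balseiro, H. Lu and V. Mirrokni. The best of many worlds: Dual mirror descent for online allocation problems. \emph{Operations Research} 71, 2023.
\bibitem[Besbes et al.(2025)]{BKK} O. Besbes, Y. Kanoria and A. Kumar. Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. \emph{Operations Research}, 2025. arXiv:2205.09078.
\bibitem[Bonnesen and Fenchel(1934)]{BF} T. Bonnesen and W. Fenchel. \emph{Theorie der konvexen K\"orper}. Springer, 1934.
\bibitem[Boucheron et al.(2005)]{BBL} S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: A survey of some recent advances. \emph{ESAIM: Probability and Statistics} 9, 2005.
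\bibitem[Bray(2025)]{Bray} R. Bray. Logarithmic regret in multisecretary and online linear programs with continuous valuations. \emph{Operations Research}, 2025.
\bibitem[Bumpensanti and Wang(2020)]{BW} P. Bumpensanti and H. Wang. A re-solving heuristic with uniformly bounded loss for network revenue management. \emph{Management Science} 66, 2020.
\bibitem[Chen et al.(2024)]{CLY} G. Chen, X. Li and Y. Ye. An improved analysis of LP-based control for revenue management. \emph{Operations Research} 72, 2024. arXiv:2101.11092.
\bibitem[Chen and Wang(2025)]{CW} Y. Chen and W. Wang. Beyond non-degeneracy: Revisiting certainty equivalent heuristic for online linear programming. arXiv:2501.01716, 2025.
\bibitem[Csisz\'ar(1984)]{Csiszar} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Annals of Probability} 12, 1984.
\bibitem[Donoho and Liu(1991)]{DL} D. Donoho and R. Liu. Geometrizing rates of convergence, II. \emph{Annals of Statistics} 19, 1991.
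\bibitem[Feng et al.(2026)]{FJW} Y. Feng, J. Jiang and Y. Wang. Non-stationary online resource allocation: Learning from a single sample. arXiv:2602.18114, 2026.
\bibitem[Jasin and Kumar(2012)]{JK} S. Jasin and S. Kumar. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. \emph{Mathematics of Operations Research} 37, 2012.
\bibitem[Jiang et al.(2025)]{JMZ} J. Jiang, W. Ma and J. Zhang. Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. \emph{Operations Research}, 2025. arXiv:2210.07996.
\bibitem[Li et al.(2024)]{LWZ} G. Li, Z. Wang and J. Zhang. Infrequent resolving algorithm for online linear programming. arXiv:2408.00465, 2024.
\bibitem[Li and Ye(2022)]{LY} X. Li and Y. Ye. Online linear programming: Dual convergence, new algorithms, and regret bounds. \emph{Operations Research} 70, 2022.
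\bibitem[Li and Zhang(2026)]{LZ} M. Li and J. Zhang. A first-order learning algorithm for online resource allocation with constant regret. arXiv:2609.05895, 2026.
\bibitem[Talluri and van Ryzin(1999)]{TvR} K. Talluri and G. van Ryzin. A randomized linear programming method for computing network bid prices. \emph{Transportation Science} 33, 1999.
\bibitem[Vera and Banerjee(2021)]{VB} A. Vera and S. Banerjee. The Bayesian prophet: A low-regret framework for online decision making. \emph{Management Science} 67, 2021.
\bibitem[Xie et al.(2025)]{XMX} Y. Xie, W. Ma and L. Xin. The benefits of delay to online decision making. \emph{Management Science}, 2025.
\bibitem[Zhai(2018)]{Zhai} A. Zhai. A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probability Theory and Related Fields} 170, 2018.
\bibitem[Zhang(2026a)]{Za} J. Zhang. Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150, 2026.
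\bibitem[Zhang(2026b)]{Zb} J. Zhang. Online resource allocation with continuous random consumption: Regret under degeneracy. arXiv:2607.02196, 2026.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:explicit}}\label{app:A}

Besides textbook facts, the appendices rely on three published results.

\begin{lemma}[{\citealp[Theorem 5.1]{BBL}}]\label{lem:vc}
Let $\mathcal A$ be a class of sets with growth function $\Pi$, and let $R$ be the empirical distribution of $n$ samples from $Q$. Each of
\[
\sup_{A\in\mathcal A}\frac{Q(A)-R(A)}{\sqrt{Q(A)}}\qquad\text{and}\qquad\sup_{A\in\mathcal A}\frac{R(A)-Q(A)}{\sqrt{R(A)}}
\]
exceeds $\epsilon$ with probability at most $4\Pi(2n)e^{-n\epsilon^2/4}$.
\end{lemma}

\begin{lemma}[Minkowski--Radon; see \citealp{BF}]\label{lem:MR}
If $K\subset\R^m$ is compact and convex with centroid $\bmu$, then $\bmu-(\lam-\bmu)/m\in K$ for every $\lam\in K$.
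\end{lemma}

\begin{lemma}[\citealp{Zhai}]\label{lem:clt}
Let $X_1,\dots,X_s$ be i.i.d.\ in $\R^m$, with mean zero, covariance $\Sigma$ and $\|X_1\|_2\le L$. The quadratic Wasserstein distance between $s^{-1/2}\sum_iX_i$ and $N(\bm0,\Sigma)$ is at most $5\sqrt m\,L(1+\log s)/\sqrt s$.
\end{lemma}

Halfspaces of $\R^{1+m}$ have VC dimension $m+2$, so our class has $\Pi(2n)\le(2n+1)^{3m+6}$. Also $|\sqrt x-\sqrt y|\le|x-y|/\sqrt{\max\{x,y\}}$. Lemma~\ref{lem:vc} therefore bounds the probability in \eqref{eq:vc}, for exactly $n$ samples, by $8(2n+1)^{6-10m}\le n^{-2}$. The case of more samples follows because $\epsilon_n$ decreases.

\subsection{Proof of Proposition~\ref{prop:dec}}

The actual use of resource $i$ is at most its virtual use up to the last accepted order that requests it. This is at most $B_i$, so the policy is feasible.

If $\tilde x_t=1$ and $x_t=0$, then some $i$ has $B_{i,t+1}<0$ and $r_t\le a_{i,t}$. The virtual use of resource $i$ over all periods with $B_{i,t+1}<0$ is at most $B_{i,T+1}^-+1$. Hence
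\[
\sum_tr_tx_t\ge\sum_tr_t\tilde x_t-\|\bB_{T+1}^-\|_1-m .
\]

Let $W_s(\bB):=\E[V(\bB+\bzeta;\xi_{1:s})]$. Since $\E\|\bzeta\|_1=m^2$, we have $\E[\mathrm{OPT}_{\mathrm{Hind}}]\le W_T(\bB)+m^2$. By Jensen's inequality, $W_0(\bB')\le-\|(\bB')^-\|_1$ for all $\bB'$. Telescoping gives
\[
\Reg_T^\pi\le m^2+m+\sum_{t=1}^T\E\big[W_{T-t+1}(\bB_t)-r_t\tilde x_t-W_{T-t}(\bB_{t+1})\big].
\]
Fix $t$, let $s=T-t$, and let $\xi'_{1:s}$ be fresh orders. Using $\Lam=\Lam(\bB_{t+1}+\bzeta;\xi'_{1:s})$ as a feasible price in \eqref{eq:V} gives
\[
V(\bB_t+\bzeta;\xi_t,\xi'_{1:s})\le V(\bB_{t+1}+\bzeta;\xi'_{1:s})+r_t\tilde x_t+\ell(\tilde x_t,\xi_t,\Lam).
\]
Given $\xi_{1:t}$, the density of $\bB_{t+1}+\bzeta$ is at most $e^{\|\ba_t\|_1/m}\le e$ times that of $\bB_t+\bzeta$. So the conditional expectation of the last term is at most $e\,\E[\ell(\tilde x_t,\xi_t,\Lam_s^P(\bB_t))\mid\xi_{1:t}]$. Averaging over $\xi_t$ gives $e\,\cL_s(\bmu_t,\bB_t)$. \qed

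\subsection{Proofs of Lemma~\ref{lem:centroid} and Corollary~\ref{cor:static}}

Let $K$ be the closed convex hull of the means, and let $\gamma=\sup_{\mathcal V}\E[g_P(\chi,\Lam)]$. By \eqref{eq:g}, the function $A:=g_P(\chi_{\bmu},\cdot)-g_P(\chi,\cdot)$ is affine. Thus, for $\Lam\in\mathcal V$,
\begin{equation}\label{eq:aff}
0\le\E[g_P(\chi_{\bmu},\Lam)]=\E[g_P(\chi,\Lam)]+A(\E\Lam).
\end{equation}
It follows that $A\ge-\gamma$ on $K$. Also $A(\bmu)\le0$, because $g_P(\chi_{\bmu},\bmu)=0$. For $\lam\in K$, Lemma~\ref{lem:MR} gives $\lam'\in K$ with $(m+1)\bmu=\lam+m\lam'$. Hence
\[
A(\lam)=(m+1)A(\bmu)-mA(\lam')\le m\gamma .
\]
Substituting this into \eqref{eq:aff} proves the lemma.

For the corollary, let $n=n_t\ge1$. By \eqref{eq:vc}, the event $\rho(\hat P,P)\le\epsilon_n$ fails with probability at most $n^{-2}$. On this event, $P$ is one of the distributions that define $K_t$, and all of them satisfy $\rho(Q,P)\le2\epsilon_n$. The lemma then gives $\cL_s(\bmu_t,\bB_t)\le(m+1)\Gamma_{n,s}(P)$. Off this event, and for $t\in\{1,T\}$, we use $\cL_s\le m$. Each value of $n$ occurs at most twice, so Proposition~\ref{prop:dec} gives the claim. \qed

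\subsection{Proof of Lemma~\ref{lem:stab}}

(a) The support function of $\partial f_Q(\lam)$ is the directional derivative
\[
f_Q'(\lam;\bv)=\int_0^{\|\bv^-\|_1}Q(U\ge0,\ -\ba^\top\bv>u)\,du-\int_0^{\|\bv^+\|_1}Q(U>0,\ \ba^\top\bv>u)\,du ,
\]
where $U=U(\xi,\lam)$. These events belong to $\mathcal A$, and $|Q(A)-Q'(A)|\le2\delta$ on $\mathcal A$. So the support functions for $Q$ and $Q'$ differ by at most $2\delta\|\bv\|_1$, which gives $\partial f_Q(\lam)\subseteq\partial f_{Q'}(\lam)+[-2\delta,2\delta]^m$. Finally, $\lam\in S_Q(\bb)$ if and only if $-\bb$ lies in the sum of $\partial f_Q(\lam)$ and the normal cone of $\cD$ at $\lam$.

(b) The set of points $(\E_P[r\chi],\bc_P(\chi))$, as $\chi$ ranges over all rules, is a compact convex subset of $\R^{m+1}$. By \eqref{eq:g}, each $\lam$ imposes one closed linear constraint on this point. By Helly's theorem, it suffices to find a rule for any $m+2$ prices $\lam_0,\dots,\lam_{m+1}\in S_P(\bb,\epsilon)$.

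Put $U_i=U(\xi,\lam_i)$, and accept exactly when $\max_iU_i^+\ge\max_iU_i^-$. If this decision has a positive loss at $\lam_i$, the loss is $|U_i|$, and some $U_j$ has the opposite sign and $|U_j|\ge|U_i|$. Hence $g_P(\chi,\lam_i)\le\sum_{j\ne i}J_P(\lam_i,\lam_j)\le(m+1)\omega_P(2\epsilon)$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}

Fix $n\le s$ and $\bB$, and let $\bb=\bB/s$. Let $R$ be the empirical distribution of the orders that define $\Lam_s^Q(\bB)$. Since $s\epsilon_n\ge\sqrt{mn}$, outside an event of probability $\delta_n:=n^{-2}+me^{-\sqrt{n/m}}$ we have
\begin{equation}\label{eq:good}
\rho(R,Q)\le\epsilon_n,\qquad\|\bzeta\|_\infty\le s\epsilon_n,\qquad\text{and hence}\qquad\Lam_s^Q(\bB)\in S_R(\bb,\epsilon_n).
\end{equation}
Note that $\sum_n\delta_n\le Cm^2$.

If $\rho(Q,P)\le2\epsilon_n$, then $S_R(\bb,\epsilon_n)\subseteq S_P(\bb,7\epsilon_n)$ by Lemma~\ref{lem:stab}(a). Lemma~\ref{lem:stab}(b) now gives
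\[
\Gamma_{n,s}(P)\le(m+1)\,\omega_P(14\epsilon_n)+m\delta_n ,
\]
and Corollary~\ref{cor:static} proves the claim for Algorithm~\ref{alg}.

For the LP version, suppose that $\rho(\hat P,P)\le\epsilon_n$, and let $\hat S=S_{\hat P}(\bB_t/s,5\epsilon_n)$. By Lemma~\ref{lem:stab}(a), $\hat S\subseteq S_P(\bB_t/s,7\epsilon_n)$. Apply Lemma~\ref{lem:centroid} to the constant vectors in $\hat S$, with the rule from Lemma~\ref{lem:stab}(b). It gives $g_P(\chi_{\bmu_t},\cdot)\le(m+1)^2\omega_P(14\epsilon_n)$ on $\hat S$. By \eqref{eq:good} with $Q=P$ and Lemma~\ref{lem:stab}(a), we have $\Lam_s^P(\bB_t)\in\hat S$ except with probability $\delta_n$. Proposition~\ref{prop:dec} and \eqref{eq:vc} finish the proof. \qed

\subsection{Proof of Corollary~\ref{cor:rates}}

Let $\lam\in S_P(\bb)$ and $\lam'\in S_P(\bb')$, with $\|\bb-\bb'\|_\infty\le\epsilon$, and put $\bv=\lam'-\lam$. By the optimality conditions, there is a rule $\chi$ that equals $1$ on $\{U>0\}$ and $0$ on $\{U<0\}$, and whose slack $\bu=\bb-\bc_P(\chi)$ satisfies
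\[
u_i\ge0\ \text{ if }\lambda_i<1,\qquad u_i\le0\ \text{ if }\lambda_i>0 .
\]
Define $\chi'$ and $\bu'$ in the same way. Then $v_i(u_i-u_i')\ge0$ for every $i$. By \eqref{eq:g},
\[
g_P(\chi,\lam')+g_P(\chi',\lam)=(\bc_P(\chi)-\bc_P(\chi'))^\top\bv\le(\bb-\bb')^\top\bv .
\]
So, for every distribution $P$,
\begin{equation}\label{eq:A}
\E_P\big[|U'|\,\I\{UU'<0\}\big]\le m\epsilon,\qquad\text{and in particular}\qquad\omega_P(\epsilon)\le m\epsilon .
\end{equation}

The signs of the numbers $\bd_j^\top\bv$ and $v_i$, zeros included, form one of finitely many patterns. For each pattern fix a vector $\bv^*$ that realizes it, scaled so that every nonzero $\bd_j^\top\bv^*$ has absolute value at least one. Let $\kappa\ge1$ bound $\|\bv^*\|_1$ over all patterns.

We have $\chi\ge\chi'$ where $\ba^\top\bv>0$, and $\chi\le\chi'$ where $\ba^\top\bv<0$. Hence $(\chi-\chi')\ba^\top\bv^*\ge w\,\I\{UU'<0\}$. Since also $(\bu-\bu')^\top\bv^*\ge0$, we obtain
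\begin{equation}\label{eq:B}
\E\big[w\,\I\{UU'<0\}\big]\le(\bb-\bb')^\top\bv^*\le\kappa\epsilon .
\end{equation}

(a) Let $\Delta=\underline p/\kappa$. By \eqref{eq:B}, $\omega_P(\epsilon)=0$ for $\epsilon<\Delta$. So only the terms with $n\le N:=Cm\Delta^{-2}\log(2m/\Delta)$ contribute to Theorem~\ref{thm:explicit}. By \eqref{eq:A}, their sum is at most $Cm\sqrt{mN\log(2N+1)}\le Cm^2\Delta^{-1}\log(2m/\Delta)$.

(b) Let $I_j$ be the open interval between $\bd_j^\top\lam$ and $\bd_j^\top\lam'$. Then $\sum_j\nu_j(I_j)\le\kappa\epsilon$ by \eqref{eq:B}, and
\[
J_P(\lam,\lam')=\sum_j\int_{I_j}\mathrm{dist}(y,\partial I_j)\,\nu_j(dy).
\]
Each of the finitely many components of the supports has positive mass. So, for $\epsilon$ below a threshold that depends only on $P$, no $I_j$ contains a whole component of the support of $\nu_j$. Every point $y\in I_j$ of that support is then joined, inside the support, to an endpoint of $I_j$. This gives $\alpha\,\mathrm{dist}(y,\partial I_j)^{1+\beta}\le\kappa\epsilon$, and therefore $\omega_P(\epsilon)\le\kappa\epsilon(\kappa\epsilon/\alpha)^{1/(1+\beta)}$. Summing $(\log n/n)^{(2+\beta)/(2+2\beta)}$ over $n\le T$ gives both rates. \qed

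\section{Proofs of Section~\ref{sec:opt}}\label{app:B}

\subsection{Proof of Lemma~\ref{lem:static}}

First let $\bB\in\mathbb Z^m$, and take a policy for the capacity $\bB^+$ with regret at most $M$ on $\cN$. Let $\chi_t(\xi)$ be the decision that it would make on an order $\xi$ at time $t$, so that $x_t=\chi_t(\xi_t)$. Let $\bar\chi$ be the rule $k^{-1}\sum_{t\le k}\chi_t$, averaged over the internal randomness of the policy. It is a function of $\xi_{1:k}$. Define the majority rule
\[
\chi^{\bB}(\xi):=\I\{\E_{P_0}[\bar\chi(\xi)]\ge1/2\}.
\]
Fix $Q$ as in the statement and $\bB'$ with $\|\bB'-\bB\|_\infty\le1$, and write $\Lam=\Lam(\bB';\xi_{1:T})$.

\emph{Step 1: the realized losses are small.} By \eqref{eq:V}, feasibility and the Lipschitz property of $V$,
\[
\sum_{t=1}^T\ell(x_t,\xi_t,\Lam)=V(\bB')-\sum_tr_tx_t+\Lam^\top\Big(\sum_t\ba_tx_t-\bB'\Big)\le V(\bB^+)-\sum_tr_tx_t+2m .
\]
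Under $Q$, the right side has expectation at most $M+2m$.

\emph{Step 2: the rule $\bar\chi$ has small loss.} For fixed $\lam$, let
\[
Y(\lam)=\sum_{t\le k}\Big(\tfrac12g_Q(\chi_t,\lam)-\ell(x_t,\xi_t,\lam)\Big).
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, successive conditioning gives $\E_Q[e^{Y(\lam)/m}]\le1$. So the maximum of $Y$ over the grid $\{0,1/k,\dots,1\}^m$ has expectation at most $m^2\log(k+1)$. The function $Y$ is $(3k/2)$-Lipschitz for the $\ell_1$ norm, so passing from the grid to $\cD$ adds at most $m$. Combining this with Step 1,
\begin{equation}\label{eq:bar}
\tfrac k2\,\E_Q[g_Q(\bar\chi,\Lam)]\le M+3m+m^2\log T .
\end{equation}

\emph{Step 3: the majority vote.} Fix an order $\xi$ with $\chi^{\bB}(\xi)=0$. The variable $Z=U(\xi,\Lam)^+\in[0,m]$ is a symmetric function of $\xi_{1:T}$.

Suppose that $\E_QZ\ge1/T$, and let $\tilde Q$ have density $Z/\E_QZ$ with respect to $Q^{\otimes T}$. Then $\KL(\tilde Q\|Q^{\otimes T})\le\log(mT)\le2\log T$. Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates. By symmetry, $\lfloor T/k\rfloor$ disjoint blocks of length $k$ all have the same marginal $\tilde Q_k$. Therefore $\KL(\tilde Q_k\|Q^{\otimes k})\le1/32$. We also have $\KL(Q^{\otimes k}\|P_0^{\otimes k})\le1/32$.

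Two applications of Pinsker's inequality show that $\tilde Q_k$ is within total variation $1/4$ of $P_0^{\otimes k}$. Hence $\E_{\tilde Q}[1-\bar\chi(\xi)]\ge1/4$, which means that $\E_QZ\le4\E_Q[(1-\bar\chi(\xi))Z]$.

The case $\chi^{\bB}(\xi)=1$ is the same, with $Z=U(\xi,\Lam)^-$ and with $\bar\chi$ in place of $1-\bar\chi$. Thus, for every $\xi$,
\[
\E_Q[\ell(\chi^{\bB}(\xi),\xi,\Lam)]\le4\,\E_Q[\ell(\bar\chi(\xi),\xi,\Lam)]+1/T .
\]
Integrate over $\xi$ with respect to $P_0\le2Q$, and apply \eqref{eq:bar}. This gives the stated bound for the rule $\chi^{\bB}$ at every $\bB'$ with $\|\bB'-\bB\|_\infty\le1$.

\emph{Step 4: interpolation.} For $\bB'\in\R^m$, set
\[
\chi^{\bB'}=\sum_{\bB\in\mathbb Z^m}\chi^{\bB}\prod_{i=1}^m(1-|B_i'-B_i|)^+ .
\]
The weights are continuous in $\bB'$, sum to one, and vanish unless $\|\bB'-\bB\|_\infty<1$. Since $g_{P_0}$ is affine in the rule, the bound is preserved. \qed

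\subsection{Two Auxiliary Lemmas}

Fix $\bmu\in\cD$ and let $\bpsi=\ba\chi_{\bmu}(\xi)$. Let $\Sigma_Q$ be the covariance of $\bpsi$ under $Q$, and let $\sigma_Q(\bv)=(\bv^\top\Sigma_Q\bv)^{1/2}$.

\begin{lemma}\label{lem:mom}
Let $\delta>0$ and $\rho(Q,Q')\le\delta$. For all $\lam\in\cD$ and $\bv\in\R^m$:
\begin{itemize}
\item[(a)] $\big|\sqrt{g_{Q'}(\chi_{\bmu},\lam)}-\sqrt{g_Q(\chi_{\bmu},\lam)}\big|\le\delta\sqrt m$.
\item[(b)] $|\sigma_{Q'}(\bv)-\sigma_Q(\bv)|\le2\delta\|\bv\|_1$.
\item[(c)] $|\bv^\top(\E_{Q'}\bpsi-\E_Q\bpsi)|\le2\delta\sqrt{\log(1+1/\delta)}\,\big(\sigma_Q(\bv)+\delta\|\bv\|_1\big)+2\delta^2\|\bv\|_1$.
\item[(d)] Let $R$ be the empirical distribution of $s$ samples from $Q'$, and let $\bN\sim N(\bm0,\Sigma_Q/s)$. If $\phi$ is $1$-Lipschitz for the $\ell_1$ norm, then
\[
\big|\E\phi(\E_R\bpsi-\E_{Q'}\bpsi)-\E\phi(\bN)\big|\le Cm^{3/2}\Big(\frac{1+\log s}{s}+\frac{\delta}{\sqrt s}\Big).
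\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sets $A_u=\{\xi:\ell(\chi_{\bmu}(\xi),\xi,\lam)>u\}$ belong to $\mathcal A$, with $H=\{r>\ba^\top\bmu\}$. We have $g_Q(\chi_{\bmu},\lam)=\int_0^mQ(A_u)\,du$. Apply the triangle inequality in $L^2[0,m]$ to $\sqrt{Q(A_u)}$ and $\sqrt{Q'(A_u)}$.

For (b) and (c), take $\|\bv\|_1=1$ and let $X=\bv^\top(\bpsi-\E_Q\bpsi)$, so that $|X|\le1$. The sets $A_u^\pm=\{\pm X>u\}$ belong to $\mathcal A$. Write $\sigma=\sigma_Q(\bv)$.

(b) We have $\E_{Q'}X^2=\sum_\pm\int_0^12u\,Q'(A_u^\pm)\,du$, and likewise for $Q$. The triangle inequality gives $\sigma_{Q'}(\bv)\le(\E_{Q'}X^2)^{1/2}\le\sigma+\sqrt2\,\delta$. Now exchange $Q$ and $Q'$.

(c) On $\mathcal A$ we have $|Q'(A)-Q(A)|\le2\delta\sqrt{Q(A)}+\delta^2$. Hence
\[
|\E_{Q'}X|\le2\delta\sum_\pm\int_0^1\sqrt{Q(A_u^\pm)}\,du+2\delta^2 .
\]
By Cauchy--Schwarz with the weight $u+\delta$, the sum of integrals is at most
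\[
\big(\tfrac12\sigma^2+\delta\,\E_Q|X|\big)^{1/2}\big(2\log(1+1/\delta)\big)^{1/2}\le(\sigma+\delta)\sqrt{\log(1+1/\delta)} .
\]

(d) Lemma~\ref{lem:clt} with $L=\sqrt m$ gives the first term, with $\Sigma_{Q'}$ in place of $\Sigma_Q$. It remains to couple the two Gaussians. Adding a small multiple of the identity to both covariances preserves (b), so we may assume that they are nonsingular. There is then a symmetric positive definite matrix $O$ with $O\Sigma_QO=\Sigma_{Q'}$. Let $\bv_i$ be an orthonormal eigenbasis of $O$, with eigenvalues $o_i$. Then $\sigma_{Q'}(\bv_i)=o_i\sigma_Q(\bv_i)$, and (b) gives
\[
s\,\E\|O\bN-\bN\|_2^2=\sum_i\big(\sigma_{Q'}(\bv_i)-\sigma_Q(\bv_i)\big)^2\le4m^2\delta^2 .
\]
Thus $\E\|O\bN-\bN\|_1\le2m^{3/2}\delta/\sqrt s$.
\end{proof}

For $\eta>0$, call a vector $\bu$ \emph{$\eta$-admissible} if $\bv^\top\bu\le\eta\,\sigma_{P_0}(\bv)+\eta^2\|\bv\|_1$ for all $\bv$.

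\begin{lemma}\label{lem:tilt}
If $\bu$ is $\eta$-admissible, then some $Q\in\cN(P_0)$ satisfies
\[
\KL(Q\|P_0)\le\eta^2,\qquad\rho(Q,P_0)\le\eta,\qquad\|\E_Q\bpsi-\E_{P_0}\bpsi-\bu\|_\infty\le3\eta^2 .
\]
\end{lemma}

\begin{proof}
Consider $dQ=(1+\varphi)\,dP_0$, where $\E_{P_0}\varphi=0$, $\E_{P_0}\varphi^2\le\eta^2$ and $|\varphi|\le1/2$. Every such $Q$ lies in $\cN(P_0)$. It satisfies the first two inequalities, because both $\KL(Q\|P_0)$ and $\rho(Q,P_0)^2$ are at most $\E_{P_0}\varphi^2$. The shifts $\E_{P_0}[\varphi\bpsi]$ form a compact convex set $\mathcal U$.

Fix $\bv\ne\bm0$ and let $\sigma=\sigma_{P_0}(\bv)$. If $\sigma\ge2\eta\|\bv\|_1$, then $\varphi=\eta\,\bv^\top(\bpsi-\E_{P_0}\bpsi)/\sigma$ is allowed, and its shift has inner product $\eta\sigma$ with $\bv$. Otherwise take $\varphi=0$. In both cases, the support function of $\mathcal U$ at $\bv$ is at least $\eta\sigma-2\eta^2\|\bv\|_1$. By separation, $\bu\in\mathcal U+[-3\eta^2,3\eta^2]^m$.
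\end{proof}

\subsection{Proof of Lemma~\ref{lem:sandwich}}

Let $\bmu$ be the centroid of $K=\{\lam\in\cD:G(\lam)\le2\gamma\}$. We first claim that
\begin{equation}\label{eq:round}
g_{P_0}(\chi_{\bmu},\cdot)\le6m(G+\gamma)\qquad\text{on }\cD .
\end{equation}
On $K$, Lemma~\ref{lem:centroid} applied to constant vectors bounds the left side by $2(m+1)\gamma$. Now let $\lam\notin K$. Take $\lam_0$ with $G(\lam_0)\le\gamma$, and put $\theta=\gamma/G(\lam)$. By convexity, $(1-\theta)\lam_0+\theta\lam\in K$. The affine function $A=g_{P_0}(\chi_{\bmu},\cdot)-G$ is at most $2(m+1)\gamma$ at this point, and at least $-\gamma$ at $\lam_0$. So $\theta A(\lam)\le(2m+3)\gamma$, that is, $A(\lam)\le(2m+3)G(\lam)$. This proves \eqref{eq:round}.

Write $f_R=f_{P_*}+(f_R-f_{P_*})$. Apply \eqref{eq:g} with the rule $\chi$ to the first term, and with the rule $\chi_{\bmu}$ to the second. Up to an additive constant, $\bb_*^\top\lam+f_R(\lam)$ equals $\tilde G(\lam)-\bz^\top\lam$, where
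\[
\tilde G:=g_{P_*}(\chi,\cdot)+g_R(\chi_{\bmu},\cdot)-g_{P_*}(\chi_{\bmu},\cdot).
\]
Since $P_*\in\cN(P_0)$, the first term lies between $G/2$ and $2G$. For the same reason, \eqref{eq:round} shows that $g:=g_{P_*}(\chi_{\bmu},\cdot)\le12m(G+\gamma)$. With $\delta=\rho(R,P_*)$, Lemma~\ref{lem:mom}(a) gives
\[
|g_R(\chi_{\bmu},\cdot)-g|\le2\delta\sqrt{mg}+m\delta^2\le\frac{g}{48m}+49m^2\delta^2\le\frac G4+\gamma .
\]
Hence $G/4-\gamma\le\tilde G\le3G+\gamma$.

The given price $\lam\in S_R(\bb_*)$ maximizes $\bz^\top\lam-\tilde G(\lam)$ over $\cD$. Therefore
\[
F(\bz,3)-\gamma\le\bz^\top\lam-\tilde G(\lam)\le\bz^\top\lam-\tfrac14G(\lam)+\gamma .
\]
The right side is at most $F(\bz,1/8)-G(\lam)/8+\gamma$. Since $D(24\bz)=24\,(F(\bz,1/8)-F(\bz,3))$, this gives the first inequality. The right side is also at most $F(\bz,72)+72G(\lam)+\gamma$, which gives the second. \qed

\subsection{Proof of Proposition~\ref{prop:key}}

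Set
\[
k=\Big\lfloor\frac{n}{C_1m\log^2T}\Big\rfloor\ge1,\qquad\eta=\frac1{\sqrt{32k}},\qquad\gamma=\frac{200\,(\cM_T(P_0)+m^2\log T)}{k}.
\]
We have $m/n\le\epsilon_n^2\le104\,m\log T/n$. Taking $C_1$ large therefore ensures that $T\ge m$, that $\lfloor T/k\rfloor\ge64\log T$, and that
\begin{equation}\label{eq:small}
\epsilon_n\sqrt{\log T}\le c_1\eta ,
\end{equation}
where $c_1$ is as small an absolute constant as we need. Note also that $66m^2(2\eta)^2\le\gamma$. Fix $\bB\in\R^m$ and let $\bb=\bB/s$. It suffices to find a rule $\chi$ with $\E[g_P(\chi,\Lam_s^Q(\bB))]\le C\gamma$ whenever $\rho(Q,P)\le2\epsilon_n$.

\emph{Step 1: the rule.} Take the rules of Lemma~\ref{lem:static}, with $\cN=\cN(P_0)$ and $M=\cM_T(P_0)+1$. The map
\[
\bb'\mapsto\bc_{P_0}(\chi^{T\bb'})-24\big(\bc_P(\chi^{T\bb'})-\bb\big)
\]
is continuous and bounded on $\R^m$. By Brouwer's theorem it has a fixed point $\bb'$. Put $\chi=\chi^{T\bb'}$ and $\bz_0=\bc_P(\chi)-\bb$, so that
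\begin{equation}\label{eq:fix}
\bc_{P_0}(\chi)-\bb'=24\bz_0 .
\end{equation}
Define $G$ and $D$ from this rule. Lemma~\ref{lem:static} with $Q=P_0$ shows that $\min G\le\gamma$. Let $\bpsi$ be given by Lemma~\ref{lem:sandwich}.

\emph{Step 2: what the minimax policy certifies.} Let $\bN_0\sim N(\bm0,\Sigma_{P_0}/T)$. We claim that
\begin{equation}\label{eq:cert}
\E[D(24\bz_0+\bu+\bN_0)]\le C\gamma\qquad\text{for every $\eta$-admissible }\bu .
\end{equation}
Take $Q'$ from Lemma~\ref{lem:tilt}, and let $R'$ be the empirical distribution of $T$ samples from $Q'$. The price $\Lam'=\Lam(T\bb';\xi_{1:T})$ lies in $S_{R'}(\bb')$, and $\E[G(\Lam')]\le\gamma$ by Lemma~\ref{lem:static}.

Except with probability $T^{-2}$, we have $\rho(R',P_0)\le\epsilon_T+\eta\le2\eta$. The second inequality of Lemma~\ref{lem:sandwich}, with $P_*=P_0$, and \eqref{eq:fix} then give
\[
\E\big[D(24\bz_0+\E_{R'}\bpsi-\E_{P_0}\bpsi)\big]\le74\gamma+69m/T^2 .
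\]
Replacing $\E_{Q'}\bpsi-\E_{P_0}\bpsi$ by $\bu$ changes the left side by at most $3m\eta^2$. By Lemma~\ref{lem:mom}(d), replacing $\E_{R'}\bpsi-\E_{Q'}\bpsi$ by $\bN_0$ changes it by at most $Cm^{3/2}(\log T/T+\eta/\sqrt T)$. All of these errors are at most $C\gamma$, which proves \eqref{eq:cert}.

\emph{Step 3: the distributions near $P$.} Let $\rho(Q,P)\le2\epsilon_n$, and let $R$ be the empirical distribution of the orders that define $\Lam=\Lam_s^Q(\bB)$. Then $\Lam\in S_R(\bb+\bzeta/s)$. Except with probability $n^{-2}$, we have $\rho(R,P)\le3\epsilon_n\le\eta$. The first inequality of Lemma~\ref{lem:sandwich}, with $P_*=P$, gives
\[
\E[G(\Lam)]\le\tfrac13\,\E\Big[D\big(24(\bz_0-\bzeta/s+\E_R\bpsi-\E_P\bpsi)\big)\Big]+16\gamma+m/n^2 .
\]
Dropping $\bzeta/s$ costs at most $8m^2/s\le C\gamma$. Lemma~\ref{lem:mom}(d) then yields
\[
\E[G(\Lam)]\le\tfrac13\,\E[D(24\bz_0+\bu_1+\bN_1)]+C\gamma ,
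\]
where $\bu_1=24(\E_Q\bpsi-\E_P\bpsi)$ and $\bN_1\sim N(\bm0,576\,\Sigma_P/s)$.

A variance is a minimum of second moments, so $P\in\cN(P_0)$ implies $\frac12\Sigma_{P_0}\preceq\Sigma_P\preceq2\Sigma_{P_0}$. Since $s\le T$, we can write $\bN_1=\bN_0+\bN_2$ in law, where $\bN_2$ is an independent centered Gaussian with covariance $\Sigma_2\preceq1152\,\Sigma_{P_0}/s$.

Write $\bN_2=\Sigma_2^{1/2}\bm Z$, with $\bm Z$ standard Gaussian. Except with probability $1/T$, we have $\|\bm Z\|_2\le\sqrt m+\sqrt{2\log T}$. By \eqref{eq:small}, it follows that for all $\bv$,
\[
\bv^\top\bN_2\le C\sqrt{m\log T/n}\;\sigma_{P_0}(\bv)\le\tfrac\eta2\,\sigma_{P_0}(\bv).
\]
Similarly, Lemma~\ref{lem:mom}(c) and \eqref{eq:small} give $\bv^\top\bu_1\le\frac\eta2\sigma_{P_0}(\bv)+\eta^2\|\bv\|_1$. Thus $\bu_1+\bN_2$ is $\eta$-admissible except with probability $1/T$.

Conditioning on $\bN_2$ and applying \eqref{eq:cert}, we obtain $\E[G(\Lam)]\le C\gamma+23m/T\le C\gamma$. Since $g_P(\chi,\cdot)\le2G$, the proof is complete. \qed

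\subsection{Proof of Theorem~\ref{thm:main}}

The first inequality holds by the definition of $\cM_T(P_0)$. For the second, apply Corollary~\ref{cor:static}. When $n_t<C_1m\log^2T$, use $\Gamma_{n_t,T-t}\le m$; these periods contribute at most $Cm^3\log^2T$. In the other periods, use Proposition~\ref{prop:key} together with $\sum_{t=2}^{T-1}1/n_t\le C\log T$. \qed

\section{Proofs of Section~\ref{sec:learn}}\label{app:C}

\subsection{Proof of Theorem~\ref{thm:learning}(a)}

Take $P_0=P$, and keep $k$ and $\eta$ from the proof of Proposition~\ref{prop:key}. Suppose that $n\ge C\log^3T$, so that $k\ge65\log T$. Apply Lemma~\ref{lem:static} with $\cN=\{P\}$, with $k$ as the horizon, with $\lfloor k/(65\log T)\rfloor$ as its block length, and with $M=\cR_T(P)+1$. The resulting bound is at most
\[
\gamma:=C\log T\,(\cR_T(P)+\log T)/k ,
\]
and we may take $C$ so large that $66\epsilon_k^2\le\gamma$.

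Choose $\chi$, $z_0$ and $\psi$ as in Step 1 of that proof, with horizon $k$. Let $\sigma^2$ be the variance of $\psi$ under $P$. Repeating Step 2 with $k$ samples from $P$ and no tilt gives
\[
\E[D(24z_0+N)]\le C\gamma,\qquad N\sim N(0,\sigma^2/k).
\]

For $0<\theta\le1$, we have $D(\theta z)=\theta\,(F(z,3/\theta)-F(z,72/\theta))\le D(z)$, because $F(z,\cdot)$ is convex. So $D$ increases away from zero on each half-line. Let $|u|\le\sigma/\sqrt k$. With probability at least $0.15$, the point $24z_0+N$ is on the same side of zero as $24z_0+u$, and at least as far from zero. Hence $D(24z_0+u)\le C\gamma$. By the Lipschitz property, this bound extends to $|u|\le\sigma/\sqrt k+1/k$.

Now take $Q$, $R$ and $\Lambda$ as in Step 3. Except with probability $n^{-2}$, we have $\rho(R,P)\le3\epsilon_n\le\epsilon_k$. Lemma~\ref{lem:mom}(c) and \eqref{eq:small} then give $24\,|\E_R\psi-\E_P\psi|\le\sigma/\sqrt k+1/k$. By Lemma~\ref{lem:sandwich}, $G(\Lambda)\le C\gamma+8|\zeta|/s$. Therefore
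\[
\Gamma_{n,s}(P)\le C\gamma\le C\log^3T\,(\cR_T(P)+\log T)/n .
\]
The periods with smaller $n$ contribute at most $C\log^3T$, and Corollary~\ref{cor:static} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:learning}(b)}

Let $h=(64/T)^{1/8}$ and $p=(1-h^3)/4$. The distribution $P_0$ is as follows.
\[
\begin{array}{c|ccccc}
\text{type} & 1&2&3&4&5\\\hline
r & 1&1&1-h&1-h&1\\
\ba & (1,0)&(0,1)&(1-h,1)&(1,1-h)&(1,1)\\
\text{probability} & p&p&p&p&h^3
\end{array}
\]
Let $U_j(\lam)$ be the margin $U(\xi,\lam)$ of type $j$, and let $N_j$ be the number of orders of type $j$. On $\cD$ we have $U_1,U_2\ge0$. The lines $\{U_j=0\}$ and the boundary of $\cD$ have seven vertices, one of which is $\lam^\circ=\frac{1-h}{2-h}(1,1)$. The margins at these vertices are as follows.
\[
\begin{array}{c|ccccccc}
&(0,0)&(1-h,0)&(0,1-h)&\lam^\circ&(1,0)&(0,1)&(1,1)\\\hline
U_3&1-h&h(1-h)&0&0&0&-h&-1\\
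U_4&1-h&0&h(1-h)&0&-h&0&-1\\
U_5&1&h&h&h/(2-h)&0&0&-1
\end{array}
\]

\paragraph{Lower bound for a learner.}
Let $\bB=T(p,p)$, and let $Q_\pm\in\cN(P_0)$ have the probabilities
\[
(p\mp3h^3,\ p\mp3h^3,\ p\pm3h^3,\ p\pm3h^3,\ h^3).
\]
By Chebyshev's inequality, with probability at least $1/2$ all five counts are within $2\sqrt T=h^4T/4$ of their means. Consider this event.

Under $Q_-$, we have $N_1>B_1$ and $N_2>B_2$, so $(1,1)$ is the unique optimal price. Under $Q_+$, solve
\[
\bB-(N_1,N_2)-N_5(1,1)=\theta_3(1-h,1)+\theta_4(1,1-h).
\]
The left side is within $h^4T/2$ of $2h^3T(1,1)$ in each coordinate, and the inverse of the coefficient matrix has $\ell_\infty$ operator norm $1/h$. Hence $\theta_j\in[h^3T/2,\,2h^3T]\subset(0,N_j)$ for $j=3,4$. So $\lam^\circ$ is the unique optimal price.

Because of type 5, every rule has $g_{P_0}(\chi,\lam^\circ)+g_{P_0}(\chi,(1,1))\ge h^4/2$. Its expected loss is therefore at least $h^4/8$ under $Q_+$ or under $Q_-$. Since $\KL(Q_\pm\|P_0)\le180h^6$, Lemma~\ref{lem:static} applies for large $T$ with $k=\lfloor h^{-6}/6000\rfloor$. It gives
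\[
100\,\big(\cM_T(P_0)+1+4\log T\big)\ge kh^4/8 ,
\]
and hence $\cM_T(P_0)\ge ch^{-2}\ge cT^{1/4}$.

\paragraph{Upper bound when $P$ is known.}
Let $P\in\cN(P_0)$ have probabilities $p_j$. For any horizon and capacity, run Algorithm~\ref{alg} with the price $\bmu_t=\E[\Lam_s^P(\bB_t)]$. Fix $s\ge1$ and the current capacity $\bB$, and write $\Lam=\Lam_s^P(\bB)$. This price minimizes the expected loss over all rules, and
\[
\cL_s=\sum_jp_j\min\{\E[U_j(\Lam)^+],\ \E[U_j(\Lam)^-]\}.
\]
Since $\bzeta$ has a density, the optimal price is almost surely unique, so $\Lam$ is one of the seven vertices. Let $\mathcal E$ be the event \eqref{eq:good} with $n=s$ and $Q=P$. It fails with probability at most $\delta_s$, and on it $\Lam\in S:=S_P(\bB/s,3\epsilon_s)$. By Proposition~\ref{prop:dec}, it suffices to bound the sum over $s$ of the largest value of $\cL_s$.

By Lemma~\ref{lem:stab}(b) and \eqref{eq:A}, we always have $\cL_s\le C(\epsilon_s+\delta_s)$. Thus the terms with $s\le s_1:=Ch^{-2}\log(1/h)$ sum to at most $Ch^{-1}\log(1/h)$.

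Now let $s>s_1$. By \eqref{eq:A}, if $\lam,\lam'\in S$ and $U_j(\lam)U_j(\lam')<0$, then
\begin{equation}\label{eq:conflict}
p_j\,|U_j(\lam')|\le12\epsilon_s .
\end{equation}
For $j=3,4$, we have $p_j\ge1/10$, and every nonzero margin at a vertex is at least $h/2$ in absolute value. So \eqref{eq:conflict} fails for $s>s_1$, and neither $U_3$ nor $U_4$ changes sign over the vertices in $S$. Types 1 to 4 therefore contribute at most $C\delta_s$ to $\cL_s$.

Type 5 also contributes at most $C\delta_s$, unless $S$ contains both $(1,1)$ and a vertex with $U_5>0$. Suppose that it does. By the table and the previous paragraph, $\lam^\circ$ is the only such vertex in $S$. Applying \eqref{eq:conflict} with $j=5$ and $\lam'=(1,1)$ shows that $s\le s_2:=Ch^{-6}\log(1/h)$. The contribution of type 5 is then at most
\[
2h^3\big(h\,\prob(\Lam=\lam^\circ,\ \mathcal E)+\delta_s\big).
\]

It remains to bound this probability. Since $(1,1)\in S$, the optimality conditions give $B_i/s\le p_i+3\epsilon_s$ for $i=1,2$. On $\mathcal E$, the vector $\bm y=\bB+\bzeta-(N_1,N_2)$ therefore has $y_1,y_2\le6s\epsilon_s$. If $\Lam=\lam^\circ$, then
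\[
\bm y=N_5(1,1)+\theta_3(1-h,1)+\theta_4(1,1-h)\qquad\text{with }\theta_3,\theta_4\ge0 .
\]
Hence $|y_1-y_2|\le h\max\{\theta_3,\theta_4\}\le6hs\epsilon_s$. Given $\bzeta$, this confines $N_1-N_2$ to an interval of length $12hs\epsilon_s$. By the Berry--Esseen theorem, that has probability at most
\[
C\big(h\sqrt s\,\epsilon_s+s^{-1/2}\big)\le Ch\sqrt{\log(1/h)}\qquad\text{for }s_1<s\le s_2 .
\]
The terms with $s>s_1$ therefore sum to at most $Cs_2h^5\sqrt{\log(1/h)}+C\le Ch^{-1}\log^{3/2}(1/h)$. We conclude that $\cR_T(P)\le CT^{1/8}\log^{3/2}T$. \qed

\end{document}
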